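\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Tt}{\mathcal T}
\newcommand{\nat}{\mathbb N}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\acc}{\mathrm{Acc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Complements of well-structured languages]{Complements of Well-Structured Languages of Infinite Words and Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study automata with well-quasi-ordered states, such as Petri nets and lossy channel systems, on infinite inputs. If a language of $\omega$-words or infinite trees and its complement are both recognised by finitely branching automata of this kind, then the language is regular. With infinite branching this fails for $\omega$-words, although it is true for finite words. It holds again for $\omega$-words when the states form a countable better-quasi-order.
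\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Czerwi\'nski et al.~\cite{CLM18,CKL23}, if a language of finite words and its complement are both recognised by well-structured transition systems, then the language is regular. Does this remain true for infinite inputs? We first recall how the theorem was obtained, and why its proof does not carry over.

\paragraph*{What is known for finite words?}
A \emph{well-quasi-order} (wqo) is a quasi-order in which every infinite sequence $q_1,q_2,\ldots$ has indices $i<j$ with $q_i\le q_j$. A transition system is \emph{well-structured}~\cite{ACJT96,FS01} if its states form a wqo and larger states simulate smaller ones. It accepts a finite word by reaching a given upward closed set of states. For Petri nets, the theorem about complements is due to Mukund et al.~\cite{MKRS98}. The general case was derived from a separation theorem: for any two disjoint well-structured languages, some regular language contains the first and avoids the second. Separation was proved in~\cite{CLM18} under mild assumptions, such as finite branching, and Keskin and Meyer later removed these assumptions, see~\cite{CKL23}.

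\paragraph*{What changes for infinite words?}
The separation theorem becomes false. Baumann, Meyer and Zetzsche~\cite{BMZ23} found two vector addition systems with states (VASS), with B\"uchi acceptance, whose languages are disjoint but are not separated by any $\omega$-regular language. These two languages are not complements of each other, so the example leaves the question about complements open. To our knowledge it has not been answered, even for B\"uchi VASS. Topology gives only partial information. B\"uchi VASS recognise complete analytic sets~\cite{Skr17}, so their languages are not closed under complement. For an individual language with a B\"uchi VASS on both sides, however, topology says only that the language is Borel.

\paragraph*{Which automata do we consider?}
We answer the question for $\omega$-words and also for infinite trees. Our automata are alternating and use a parity condition. Their states form a wqo, and a larger state can imitate every move of a smaller one. They are \emph{finitely branching} if there are finitely many initial states, and finitely many moves for each state and letter. Precise definitions are in Section~\ref{sec:automata}.

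\begin{example}\label{ex:vass}
The configurations of a B\"uchi VASS consist of a control state and a vector in $\nat^d$, and they form a wqo. If every transition reads a letter, we get a finitely branching well-structured automaton on $\omega$-words. The same goes for nets with resets or transfers, and for lossy channel systems. Silent transitions can be absorbed into the next transition that reads a letter, at the price of infinite branching.
\end{example}

\begin{example}\label{ex:energy}
Label each node of the infinite binary tree by one of two players and by a vector in $\set{-1,0,1}^d$. The players move a token down from the root, with the owner of a node choosing the child. Consider the trees in which the first player can keep the sum of the visited vectors nonnegative forever. An alternating automaton recognises this language by storing the sum in its state. It is well-structured and finitely branching.
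\end{example}

Here is our main result.

\begin{theorem}\label{thm:main}
Let $L$ be a language of $\omega$-words or of infinite trees. If $L$ and its complement are recognised by finitely branching well-structured alternating parity automata, then $L$ is regular.
\end{theorem}

In particular, a class of such languages that is closed under complement contains only regular languages. The proof replaces separation by its dual: two well-structured languages which together contain all inputs have regular sublanguages which still do so (Corollary~\ref{cor:cover}).

For finite words, the assumption of finite branching is superfluous. Our second result says that for $\omega$-words it is not, but that it can be traded for a stronger assumption on the order.

\begin{theorem}\label{thm:branching}
Consider well-structured nondeterministic B\"uchi automata on $\omega$-words, with countably many states and arbitrary branching.
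\begin{enumerate}
\item There is a language which is not $\omega$-regular, such that it and its complement are recognised by such automata.
\item If a language and its complement are recognised by such automata, and the states of both are better-quasi-ordered, then the language is $\omega$-regular.
\end{enumerate}
\end{theorem}

The second item covers all systems from Example~\ref{ex:vass}, with silent transitions allowed. We do not know if it extends to trees.

Section~\ref{sec:finite} revisits finite words, with an argument that avoids separation. Section~\ref{sec:automata} defines the automata and their finite restrictions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, using a game, and Theorem~\ref{thm:branching} is proved in Section~\ref{sec:branching}, using a syntactic congruence.

\section{Finite words}
\label{sec:finite}

For finite subsets $S,S'$ of a wqo, write $S\sqsubseteq S'$ if each element of $S$ is below some element of $S'$. We use the following standard facts~\cite{Hig52}. Finite products and finite disjoint unions of wqos are wqos, and so is $\sqsubseteq$. In a wqo, every infinite sequence has an infinite ascending subsequence, every descending chain of downward closed sets stabilises, and every upward closed set is the upward closure of a finite set.

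The next theorem is known, and is not used later. We include a direct proof because it is the pattern for Section~\ref{sec:proof}. The tree of words that it builds is familiar from algorithms for trace inclusion, see~\cite{JEM99}.

\begin{theorem}[\cite{CLM18}]\label{thm:finite}
If $L\subseteq\Sigma^*$ and its complement are recognised by finitely branching well-structured transition systems, then $L$ is regular.
\end{theorem}

\begin{proof}
Take the disjoint union of the two systems, and let $P(u)$ be the finite set of states reachable by reading $u$. Call a word \emph{reduced} if it has no two prefixes $u,u'$, with $u$ shorter, such that $P(u)\sqsubseteq P(u')$. The reduced words form a tree without infinite branches, which is finite by K\"onig's lemma.

Use the reduced words as states of a deterministic automaton that starts in the empty word. From $u$, a letter $a$ leads to $ua$ if this word is reduced, and otherwise to a prefix $u'$ of $u$ with $P(u')\sqsubseteq P(ua)$. By induction, the state $u$ reached on input $w$ satisfies $P(u)\sqsubseteq P(w)$. One of the two systems accepts $u$, and the same system must accept $w$. Hence $u$ determines whether $w\in L$.
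\end{proof}

On infinite inputs this argument meets two obstacles. A set of reachable states says nothing about the acceptance condition, so a jump back to a prefix must also certify that some runs have made progress. Moreover, an infinite input can mix several jumps, and one jump may destroy the runs whose progress is certified by another. We will address the first obstacle by counting priorities, and the second by giving precedence to older runs.

\section{Well-structured automata on trees}
\label{sec:automata}

Fix finite nonempty sets $\Sigma$ of letters and $D$ of directions. A \emph{tree} is a function $t:D^*\to\Sigma$. When $D$ has one element, trees are $\omega$-words.

\begin{definition}\label{def:automaton}
A \emph{well-structured automaton} consists of a wqo $(Q,\le)$ of states, a set $I\subseteq Q$ of initial states, a finite set $C\subseteq\nat$ of priorities, and a set $\delta(q,a)$ of \emph{moves} for each $q\in Q$ and $a\in\Sigma$. A move is a finite nonempty subset of $D\times C\times Q$. We require that for all $p\le q$ and $m\in\delta(p,a)$ there is $m'\in\delta(q,a)$ such that
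\begin{equation}\label{eq:monotone}
\text{for each $(d,c,r')\in m'$ there is $(d,c,r)\in m$ with $r\le r'$.}
\end{equation}
The automaton is \emph{finitely branching} if $I$ and all sets $\delta(q,a)$ are finite.
\end{definition}

Acceptance of a tree $t$ is defined by a game between Automaton and Pathfinder. Automaton begins by choosing a position $(\varepsilon,q)$ with $q\in I$. From a position $(v,q)$, Automaton goes to a position $(v,m)$ with $m\in\delta(q,t(v))$, and loses if there is none. Pathfinder then chooses $(d,c,r)\in m$, which produces priority $c$ and leads to $(vd,r)$. Automaton wins an infinite play if the largest priority produced infinitely often is even. The language $L(\Aa)$ of an automaton $\Aa$ consists of the trees for which Automaton has a winning strategy.

An automaton is \emph{nondeterministic} if every move has exactly one triple for each direction, and it is a \emph{B\"uchi} automaton if $C=\set{1,2}$. This includes B\"uchi acceptance by an upward closed set of states: give every move priority $1$, and add a copy with priority $2$ when the source state is accepting. The disjoint union $\Aa+\Bb$ of two well-structured automata, with states from different parts incomparable, recognises $L(\Aa)\cup L(\Bb)$.

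We need two classical results. Parity games with finitely many priorities are positionally determined on arbitrary arenas~\cite{Zie98}. Automata with finitely many states, ordered by equality, recognise exactly the regular languages, and these are closed under complement~\cite{Rab69,MS95}.

Let $\Aa$ be finitely branching, and let $F$ be a finite set with $I\subseteq F\subseteq Q$. The \emph{restriction} $\Aa[F]$ is the finite automaton with states $F$, initial states $I$, and moves
\[
\delta_F(q,a)=\set{m\in\delta(p,a) : p\in F,\ p\le q,\ \text{all states in $m$ belong to $F$}}.
\]
Thus $\Aa[F]$ must stay in $F$, but it may decrease its state before each move.

\begin{lemma}\label{lem:restriction}
$L(\Aa[F])\subseteq L(\Aa)$.
\end{lemma}

\begin{proof}
In the game for $\Aa$, Automaton maintains a shadow play that follows a winning strategy for $\Aa[F]$, and whose state is below the real state $q$. The shadow move $m$ belongs to $\delta(p,a)$ for some $p\le q$. Automaton plays the move $m'$ from Definition~\ref{def:automaton}, and uses~\eqref{eq:monotone} to translate Pathfinder's answer back to the shadow play. The two plays produce the same priorities.
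\end{proof}

The inclusion can be strict for every $F$, since $L(\Aa)$ need not be regular. The work lies in showing that this does not happen when $\Aa$ accepts all trees.

\section{Proof of the main theorem}
\label{sec:proof}

Fix a finitely branching well-structured automaton $\Aa$. We define a game in which a player called Builder describes a tree together with a strategy for Pathfinder, while a player called Selector follows one branch. This arrangement is classical in the complementation of tree automata~\cite{GH82,MS95}. Ending a play at a self-covering cycle is familiar from games on counter systems~\cite{BJK10,CRR14}, and ranking sets of runs by age is familiar from determinisation~\cite{Pit07}. What we need is a notion of cycle that works for all runs along a branch at once.

A play produces finite sets of states $P_0,P_1,\ldots$, starting from $P_0=I$. Round $s=0,1,\ldots$ goes as follows.
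\begin{enumerate}
\item Builder chooses a letter $a$, and a triple $\sigma(m)\in m$ for each move $m\in\bigcup_{p\in P_s}\delta(p,a)$.
\item Selector chooses a direction $d$.
\item Whenever $p\in P_s$, $m\in\delta(p,a)$ and $\sigma(m)=(d,c,r)$, we draw an \emph{edge} of priority $c$ from $(s,p)$ to $(s+1,r)$. The states $r$ obtained in this way form $P_{s+1}$.
\end{enumerate}
In every round, each player has a finite nonzero number of options. A \emph{history} is a finite sequence of rounds.

A \emph{thread} is a triple $(s,p,e)$, where $p\in P_s$ and $e\in C$ is even. We say that it is \emph{born} at time $s$. Number the threads $1,2,\ldots$ by time of birth, breaking ties by a fixed linear order on $Q\times C$. The number of a thread depends only on the history up to its birth. If thread number $k$ is $(s,p,e)$ and $y\ge s$, define
\[
S^k_y=\left\{(r,n)\in Q\times\nat :
\begin{array}{l}
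\text{some path from $(s,p)$ to $(y,r)$ has all}\\
\text{priorities $\le e$, and exactly $n$ equal to $e$}
\end{array}\right\}.
\]
This set is finite. For $S\subseteq Q\times\nat$, write $S+1$ for $\set{(r,n+1):(r,n)\in S}$.

\begin{definition}[Folding game]
A \emph{fold} of a history of length $y$ is a pair $(x,k)$ such that $x<y$, thread $k$ is born no later than time $x$, and
\begin{enumerate}
\item[(a)] $P_x\sqsubseteq P_y$;
\item[(b)] $S^j_x\sqsubseteq S^j_y$ for all $j\le k$;
\item[(c)] $S^k_x$ is nonempty, and $S^k_x+1\sqsubseteq S^k_y$.
\end{enumerate}
The \emph{folding game} is played in the rounds described above. Selector wins as soon as the history has a fold, and Builder wins if this never happens.
\end{definition}

Selector's winning condition is open, so one of the players has a winning strategy. The next two lemmas deal with the two cases.

\begin{lemma}\label{lem:builder}
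If Builder wins the folding game, then $\Aa$ rejects some tree.
\end{lemma}

\begin{proof}
Fix a winning strategy for Builder. For $v\in D^*$, let $t(v)$ and $\sigma_v$ be Builder's choices after Selector has played the directions in $v$. Suppose that $\Aa$ accepts the tree $t$. Let Pathfinder answer a position $(v,m)$ by $\sigma_v(m)$. This is always defined, because by induction the state at $v$ belongs to the corresponding set $P_{|v|}$. Playing this against a winning strategy of Automaton, we obtain an infinite play of the folding game that follows Builder's strategy, and a path
\[
(0,q_0),\ (1,q_1),\ (2,q_2),\ \ldots
\]
in its graph whose largest recurring priority $e$ is even. We will find a fold in this play, which is a contradiction.

Choose $s_0$ so that from time $s_0$ on, the path has only priorities $\le e$. For $s\ge s_0$, let $k(s)$ be the number of the thread $(s,q_s,e)$. Extract ascending subsequences from $(P_y)_y$, $(S^1_y)_y$, $(S^2_y)_y,\ldots$ in turn, and take a diagonal. This gives an infinite set $X\subseteq\nat$ such that each of these sequences is $\sqsubseteq$-ascending on a cofinite subset of $X$. For $s\ge s_0$, define
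\[
E_s=\set{r\in Q : \text{for all large $y\in X$ there is $(r',n)\in S^{k(s)}_y$ with $r\le r'$}}.
\]
This set is downward closed. Also $E_s\supseteq E_{s+1}$, because a path from $(s+1,q_{s+1})$ can be prefixed by the edge from $(s,q_s)$. Hence there is $s$ such that $E_s=E_{s'}$ for all $s'\ge s$. Put $k=k(s)$.

Choose $x\in X$ with $x\ge s$, so that the sequences $P,S^1,\ldots,S^k$ are ascending on $X$ from $x$ onwards. Then (a) and (b) hold for every $y>x$ in $X$. The set $S^k_x$ is nonempty, since it contains a pair with state $q_x$.

It remains to get the inequality in (c). Let $(r,n)\in S^k_x$. By the choice of $x$, we have $r\in E_s$. Choose $s'>s$ so that our path has at least $n+1$ edges of priority $e$ between times $s$ and $s'$. Since $r\in E_{s'}$, for all large $y\in X$ there is a path with priorities $\le e$ from $(s',q_{s'})$ to some $(y,r')$ with $r\le r'$. Joining the two paths gives $(r',n')\in S^k_y$ with $n'\ge n+1$. As $S^k_x$ is finite, one $y>x$ in $X$ works for all its elements. Thus $(x,k)$ is a fold at time $y$.
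\end{proof}

\begin{lemma}\label{lem:selector}
If Selector wins the folding game, then some restriction $\Aa[F]$ accepts all trees.
\end{lemma}

\begin{proof}
Fix a winning strategy for Selector. The histories that follow it, cut off at the first fold, form a tree $\Tt$, which is finite by K\"onig's lemma. For each leaf, fix one fold $(x,k)$. Call $k$ the \emph{rank} of the leaf, and call the prefix of length $x$ its \emph{companion}. A companion is an inner node of $\Tt$. We write $P(h)$ and $S^j(h)$ for the values of $P$ and $S^j$ at the end of a history $h$.

Let $F$ consist of the states in $P(h)$ for $h\in\Tt$, together with all states that occur in their moves. This set is finite and contains $I$. Suppose that $\Aa[F]$ rejects a tree $t$, and let $\pi$ be a positional winning strategy for Pathfinder, defined on all of Pathfinder's positions. We will construct a play that follows $\pi$ and is won by Automaton.

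\emph{A walk in $\Tt$.} Define nodes $v_i\in D^*$ and inner nodes $h_i\in\Tt$, beginning with the two roots. Extend $h_i$ by one round, in which Builder plays the letter $t(v_i)$ and the triples $\sigma(m)=\pi(v_i,m)$. These triples are defined thanks to the choice of $F$. Selector's strategy answers with a direction $d_i$, giving a history $h_i^+\in\Tt$. Put
\[
v_{i+1}=v_id_i,\qquad
h_{i+1}=\begin{cases}
h_i^+ & \text{if $h_i^+$ is an inner node,}\\
\text{the companion of $h_i^+$} & \text{if $h_i^+$ is a leaf.}
\end{cases}
\]
Some leaves occur infinitely often as $h_i^+$. Among them, let $\ell$ be one of least rank, and let $k$ be this rank. Choose $i_0$ so that $h_{i_0}$ is the companion of $\ell$, and all leaves $h_i^+$ with $i\ge i_0$ have rank at least $k$.

Let $g$ be the prefix of $h_{i_0}$ that ends at the birth of thread $k$. We claim that $g$ is a prefix of $h_i$ for all $i\ge i_0$. Indeed, suppose that $h_i$ extends $g$, and that $h_i^+$ is a leaf with fold $(x,k')$. Since $k\le k'$, thread $k$ is born no later than thread $k'$, and hence no later than time $x$. So the companion extends $g$ as well. It follows that number $k$ denotes one and the same thread throughout the rest of the walk. Let $e$ be its even priority.

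\emph{A path with infinitely many edges of priority $e$.} Put $\theta_i=1$ if $h_i^+=\ell$, and $\theta_i=0$ otherwise. Let $i\ge i_0$ and $(p',n')\in S^k(h_{i+1})$. There is a pair $(r,n'')\in S^k(h_i^+)$ with
\[
p'\le r \qquad\text{and}\qquad n'+\theta_i\le n''.
\]
This is trivial if $h_i^+$ is an inner node, it follows from (c) if $h_i^+=\ell$, and it follows from (b) for the other leaves. By the definition of $S^k$, the pair $(r,n'')$ arises from some $(p,n)\in S^k(h_i)$ through an edge from $p$ to $r$ in the last round of $h_i^+$. This edge has a priority $c\le e$, and $n''=n+[c=e]$, where $[c=e]$ is $1$ if $c=e$ and $0$ otherwise. Choose one such pair $(p,n)$ as the parent of $(p',n')$.

The sets $S^k(h_i)$ are finite, and by (c) infinitely many of them are nonempty. K\"onig's lemma yields pairs $(p_i,n_i)\in S^k(h_i)$ for $i\ge i_0$, each being the parent of the next. So for each $i\ge i_0$, the last round of $h_i^+$ has an edge
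\begin{equation}\label{eq:edge}
p_i\xrightarrow{\ c_i\ } r_{i+1}\qquad\text{with } p_{i+1}\le r_{i+1},
\end{equation}
where $c_i\le e$ and
\[
n_{i+1}+\theta_i\le n_i+[c_i=e].
\]
The numbers $n_i$ are nonnegative, and $\theta_i=1$ infinitely often. Summing the inequalities, we see that $c_i=e$ infinitely often.

\emph{The play.} We have $p_{i_0}\in P(h_{i_0})$. Going backwards, and using (a) at leaves, we find states $p_i\in P(h_i)$ and edges as in~\eqref{eq:edge} also for $i<i_0$. Put $r_0=p_0$, which is an initial state. The edge~\eqref{eq:edge} comes from a move $m_i\in\delta(p_i,t(v_i))$ with
\[
\pi(v_i,m_i)=(d_i,c_i,r_{i+1}).
\]
Since $p_i\le r_i$, this move belongs to $\delta_F(r_i,t(v_i))$. Therefore
\[
(v_0,r_0),\ (v_0,m_0),\ (v_1,r_1),\ (v_1,m_1),\ \ldots
\]
is a play for $\Aa[F]$ that follows $\pi$. Its largest recurring priority is $e$, so Automaton wins it, contrary to the choice of $\pi$.
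\end{proof}

Theorem~\ref{thm:main} is the special case of the following corollary in which the two languages are disjoint, since then both inclusions must be equalities.

\begin{corollary}\label{cor:cover}
Let $\Aa$ and $\Bb$ be finitely branching well-structured automata such that every tree is accepted by at least one of them. Then there are restrictions such that the regular languages
\[
L(\Aa[F])\subseteq L(\Aa)\qquad\text{and}\qquad L(\Bb[G])\subseteq L(\Bb)
\]
together contain every tree.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:builder}, Builder does not win the folding game for $\Aa+\Bb$. So Selector wins it, and by Lemma~\ref{lem:selector} some restriction of $\Aa+\Bb$ accepts all trees. This restriction has the form $\Aa[F]+\Bb[G]$. The inclusions are Lemma~\ref{lem:restriction}.
\end{proof}

A restriction uses no new priorities, and it is nondeterministic if the original automaton is. This gives more than regularity.

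\begin{corollary}\label{cor:index}
If a finitely branching well-structured automaton recognises a regular language, then it is equivalent to one of its restrictions.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor:cover}, with $\Bb$ a finite automaton for the complement.
\end{proof}

Hence these automata cannot recognise a regular tree language with fewer priorities than finite automata need, either in the nondeterministic or in the alternating model. Rabin~\cite{Rab70} proved that if a tree language and its complement are recognised by finite nondeterministic B\"uchi automata, then the language is definable in weak monadic second-order logic. By Theorem~\ref{thm:main} and Corollary~\ref{cor:index}, his theorem remains true with ``finite'' replaced by ``finitely branching well-structured''.

\section{Infinite branching}
\label{sec:branching}

It remains to prove Theorem~\ref{thm:branching}. In this section, an automaton is a well-structured nondeterministic B\"uchi automaton on $\omega$-words, with countably many states and arbitrary branching. Its moves are ordinary transitions, and we call a transition \emph{accepting} if it has priority $2$. We start with the counterexample, which uses a version of Rado's order~\cite{Rad54}.

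\begin{proof}[Proof of Theorem~\ref{thm:branching}(1)]
Let
\[
L=\set{a^{n_1}ba^{n_2}b\cdots : \text{the sequence $n_1,n_2,\ldots$ is ultimately constant}}.
\]
This language is not $\omega$-regular. If a finite B\"uchi automaton with fewer than $n$ states accepts $(a^nb)^\omega$, then pumping inside every second block gives an accepted word outside $L$.

The automaton for $L$ has an initial state $\iota$, incomparable with the others, and states $(n,i)$ for $0\le i\le n$. Put $(n,i)<(n',i')$ if $n<n'$. This is a wqo. On any letter, $\iota$ has non-accepting transitions to itself and to all states $(n,0)$. There are accepting transitions
\[
(n,i)\xrightarrow{a}(n,i+1)\quad\text{for $i<n$},\qquad (n,n)\xrightarrow{b}(n,0).
\]
In addition, each state inherits the outgoing transitions of all smaller states, which ensures~\eqref{eq:monotone}. An inherited transition decreases $n$, and the others preserve it. So an accepting run ultimately stays on one cycle with label $a^nb$, and the language is $L$.

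The complement of $L$ consists of the words with finitely many $b$'s, which form an $\omega$-regular language, and of the words with infinitely many factors $ba^nba^mb$ where $n\ne m$. It is enough to recognise the latter. Consider the sets
\[
Z_{i,j}=\set{m\in\nat : m<j,\ m\ne i}\qquad\text{for $0\le i\le j$}.
\]
They form a wqo under inclusion. Indeed, any infinite sequence of them has a subsequence in which $j$ is nondecreasing, and $i$ is either constant or tends to infinity. In both cases the first set of the subsequence is contained in a later one.

The automaton has an initial state $\iota$, incomparable with the others, which loops on both letters. For each set $Z$ as above it has states $(1,Z)$ and $(2,Z)$, ordered by inclusion within each of the two copies. The remaining transitions are
\begin{align*}
\iota&\xrightarrow{b}(1,Z_{0,j})\quad\text{for all $j$}, &
(1,Z)&\xrightarrow{a}(1,\set{0}\cup\set{m+1:m\in Z}),\\
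(1,Z)&\xrightarrow{b}(2,Z), &
(2,Z)&\xrightarrow{a}(2,\set{m:m+1\in Z}),\\
(2,Z)&\xrightarrow{b}\iota\quad\text{if $0\in Z$}.
\end{align*}
Only transitions of the last kind are accepting. Both operations on sets preserve our family and are monotone, so the automaton is well-structured. After leaving $\iota$ and reading $ba^nb$, it is in a state $(2,Z_{n,n+j})$, where $j$ was chosen freely. It can then return to $\iota$ by reading $a^mb$ if and only if $m\in Z_{n,n+j}$. A suitable $j$ exists if and only if $m\ne n$, as required.
\end{proof}

For the positive result we recall better-quasi-orders. If $M\subseteq\nat$ is infinite, let $[M]^\omega$ be the space of its infinite subsets, with the topology inherited from $2^\nat$. Write $N^+$ for $N$ without its least element. A quasi-order $Q$ is a \emph{better-quasi-order} (bqo) if for every locally constant function $f:[M]^\omega\to Q$ there is some $N$ with $f(N)\le f(N^+)$. Finite quasi-orders and $\nat$ are bqos. The class of bqos is closed under finite products, finite disjoint unions, finite words with the subword order, and downward closed subsets ordered by inclusion. These facts are due to Nash-Williams~\cite{NW65,NW68}, see~\cite{Sim85} for the topological formulation.

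We will also use the following standard strengthening of the definition.

\begin{lemma}\label{lem:bqo}
Let $Q$ be a countable bqo, and let $f:[\nat]^\omega\to Q$ be a function whose fibres belong to the $\sigma$-algebra generated by the analytic sets. Then $f(N)\le f(N^+)$ for some $N$.
\end{lemma}

\begin{proof}
By~\cite{Sil70,Ell74}, each set $Y$ in this $\sigma$-algebra is completely Ramsey: for every finite $s\subseteq\nat$ and every infinite set lying above $s$, the latter has an infinite subset $H$ such that the sets $s\cup N$ with $N\in[H]^\omega$ are all inside $Y$ or all outside $Y$. Enumerate the fibres as $Y_1,Y_2,\ldots$. Choose numbers $m_1<m_2<\cdots$ and infinite sets $\nat=H_0\supseteq H_1\supseteq\cdots$, where $m_i=\min H_{i-1}$, and where $H_i$ lies above $m_i$ and has the stated property for $Y_i$ and every $s\subseteq\set{m_1,\ldots,m_i}$. Put $M=\set{m_1,m_2,\ldots}$. For $N\in[M]^\omega$, membership in $Y_i$ depends only on $N\cap\set{m_1,\ldots,m_i}$. So $f$ is locally constant on $[M]^\omega$.
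\end{proof}

From now on, assume that $\Aa$ recognises $L$, that $\Bb$ recognises its complement, and that the state set $Q$ of $\Aa+\Bb$ is a countable bqo. Arnold's congruence~\cite{Arn85} on $\Sigma^+$ puts $x\sim x'$ if
\[
uxw\in L\Leftrightarrow ux'w\in L
\qquad\text{and}\qquad
u(xz)^\omega\in L\Leftrightarrow u(x'z)^\omega\in L
\]
hold for all $u,z\in\Sigma^*$ and $w\in\Sigma^\omega$.

\begin{lemma}\label{lem:arnold}
The congruence $\sim$ has finite index.
\end{lemma}

\begin{proof}
We use the following observation twice. If a Boolean matrix $K$ has infinitely many distinct rows, then there are rows $x_1,x_2,\ldots$ and columns $z_1,z_2,\ldots$ with
\begin{equation}\label{eq:matrix}
K(x_i,z_i)\ne K(x_j,z_i)\qquad\text{for all $i<j$.}
\end{equation}
To see this, start with an infinite set of distinct rows. Choose a column $z_1$ that splits it into two nonempty parts, keep an infinite part, take $x_1$ from the other part, and repeat.

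We first show that there are finitely many residuals $u^{-1}L$. Otherwise,~\eqref{eq:matrix} gives $u_i\in\Sigma^*$ and $w_i\in\Sigma^\omega$ such that, for $i<j$, exactly one of $u_iw_i$ and $u_jw_i$ belongs to $L$. Take an accepting run of $\Aa+\Bb$ on $u_iw_i$, and let $q_i$ be its state after $u_i$. There are $i<j$ with $q_i\le q_j$. These states belong to the same automaton, which accepts both $u_iw_i$ and $u_jw_i$. This is a contradiction.

The first condition in the definition of $\sim$ says that $x$ and $x'$ act in the same way on residuals, and the second depends on $u$ only through its residual. So it is enough to fix $u$, and to show that the matrix which tells whether $u(xz)^\omega\in L$ has finitely many distinct rows $x$. Otherwise,~\eqref{eq:matrix} gives $x_i\in\Sigma^+$ and $z_i\in\Sigma^*$ with
\begin{equation}\label{eq:periodic}
u(x_iz_i)^\omega\in L\quad\Leftrightarrow\quad u(x_jz_i)^\omega\notin L\qquad\text{for all $i<j$.}
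\end{equation}

We add deadlines to the states. For $(p,n),(r,n')\in Q\times\nat$, allow a step from $(p,n)$ to $(r,n')$ with label $a$ if $n\ge1$ and there is a transition $p\xrightarrow{a}r$ such that either the transition is accepting or $n'=n-1$. For an $\omega$-word $w$, let $\acc(w)$ be the set of pairs that begin an infinite sequence of steps with label $w$. Equivalently, $(q,n)\in\acc(w)$ if some accepting run on $w$ from $q$ has an accepting transition among its first $n$ transitions. In particular $\acc(w)$ is upward closed.

For $U,V\subseteq Q\times\nat$, write $U\xrightarrow{v}V$ if every element of $U$ can reach $V$ by steps with label $v$. For all $v\in\Sigma^*$ and $w\in\Sigma^\omega$ we have $\acc(vw)\xrightarrow{v}\acc(w)$. If $v$ is nonempty, then
\begin{equation}\label{eq:cycle}
U\xrightarrow{v}U\qquad\text{implies}\qquad U\subseteq\acc(v^\omega).
\end{equation}

For an infinite set of indices $N=\set{n_1<n_2<\cdots}$, define
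\[
w_N=x_{n_1}z_{n_1}x_{n_2}z_{n_2}\cdots,\qquad
A(N)=\acc(w_N),\qquad
B(N)=\acc(z_{n_1}w_{N^+}).
\]
The upward closed subsets of $Q\times\nat$ form a bqo under $\supseteq$, as one sees by taking complements. There are countably many of them, since each is generated by a finite set. For fixed $(q,n)$, the conditions $(q,n)\in A(N)$ and $(q,n)\in B(N)$ are analytic in $N$, because each asserts the existence of an infinite sequence of steps in a countable set. Thus Lemma~\ref{lem:bqo} applies to the function $N\mapsto(A(N),B(N))$, and gives $N$ with
\[
A(N^+)\subseteq A(N)\qquad\text{and}\qquad B(N^+)\subseteq B(N).
\]
If $i<j$ are the first two elements of $N$, then
\begin{gather*}
A(N^+)\subseteq A(N)\xrightarrow{x_i}B(N)\xrightarrow{z_i}A(N^+),\\
A(N^+)\xrightarrow{x_j}B(N^+)\subseteq B(N)\xrightarrow{z_i}A(N^+).
\end{gather*}
By~\eqref{eq:cycle}, every state that accepts $w_{N^+}$ also accepts $(x_iz_i)^\omega$ and $(x_jz_i)^\omega$. One of $\Aa$ and $\Bb$ accepts $uw_{N^+}$. That automaton accepts both words in~\eqref{eq:periodic}, a contradiction.
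\end{proof}

Finite index of $\sim$ does not by itself imply regularity. It only controls the ultimately periodic words, as in~\cite{Arn85,CNP93}. For the other words we use the wqo once more.

\begin{proof}[Proof of Theorem~\ref{thm:branching}(2)]
By Lemma~\ref{lem:arnold} there are finitely many classes $[x]$ of $\sim$, and they are regular. So
\[
R=\bigcup\set{[u][v]^\omega : u,v\in\Sigma^+,\ uv^\omega\in L}
\]
is $\omega$-regular. Every ultimately periodic word of $L$ belongs to $R$. Conversely, let $w\in R$ be ultimately periodic, say $w=u_0u_1u_2\cdots$ with $u_0\sim u$, with $u_i\sim v$ for $i\ge1$, and with $uv^\omega\in L$. As $w$ has finitely many suffixes, there are $i<j$ such that
\[
w=u_0\cdots u_i\,(u_{i+1}\cdots u_j)^\omega.
\]
The two finite words here are congruent to $uv^i$ and $v^{j-i}$, and hence $w\in L$. Thus $L$ and $R$ have the same ultimately periodic words.

Suppose that some word $w$ belongs to $L\setminus R$. Take accepting runs on $w$ of $\Aa$ and of a finite B\"uchi automaton for the complement of $R$. Choose infinitely many positions so that both runs use an accepting transition between any two of them. Among these there are positions $s<s'$ at which the finite automaton has the same state, and at which the states of $\Aa$ satisfy $q_s\le q_{s'}$. Both automata accept the word obtained by repeating the factor between $s$ and $s'$ forever. This is an ultimately periodic word in $L\setminus R$, which is impossible. The same argument, applied to $\Bb$ and an automaton for $R$, shows that $R\setminus L$ is empty. Hence $L=R$.
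\end{proof}

\end{document}
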